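\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\transp}{\mathsf{T}}
\newcommand{\dm}{\,\mathrm{d}m}
\newcommand{\dlambda}{\,\mathrm{d}\lambda}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bftheta}{\boldsymbol{\theta}}

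\begin{document}

\title[Truncated restriction for discrete quadratic surfaces]
{A short proof of the truncated restriction estimate for discrete quadratic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the truncated restriction estimate of Henriot and Hughes
for indefinite quadratic forms with integer matrix,
and we strengthen it to a weak-type bound at the critical exponent.
The proof uses a Gauss sum, the Cauchy--Schwarz inequality and Bertrand's postulate.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $R(\bfx) = \bfx^\transp M \bfx$ be a quadratic form in $d \geq 1$ variables,
where $M$ is a symmetric integer matrix with $\det M \neq 0$, and let $N \geq 1$.
This note deals with the large values of exponential sums
whose frequencies lie on the discrete surface
\begin{align*}
	S = \{\, ( R(\bfn) , \bfn ) \,:\, \bfn \in [-N,N]^d \cap \Z^d \,\}.
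\end{align*}
Its purpose is to give an elementary proof of the main theorem
of Henriot and Hughes~\cite{HH}.

For the paraboloid $R(\bfx) = |\bfx|^2$, the subject goes back to Bourgain~\cite{Bourgain},
who combined the Tomas--Stein argument with the circle method.
Bourgain and Demeter later used decoupling to bound all moments
up to a factor $N^\eps$, first for definite forms~\cite{BD1}
and then for indefinite ones~\cite{BD2}, where the answer depends on the signature.
Henriot and Hughes found that this dependence disappears
once the small values of the sum are discarded.
For a sequence $a : \Z^d \rightarrow \C$ supported on $[-N,N]^d$, write
\begin{align*}
	F_a( \alpha, \bftheta )
	&= \sum_{\bfn \in \Z^d} a(\bfn) e( \alpha R(\bfn) + \bftheta \cdot \bfn )
	&&(\alpha \in \T,\ \bftheta \in \T^d),
\end{align*}
and let $p_d = \frac{2(d+2)}{d}$.

\begin{theorem}[Henriot--Hughes~{\cite[Theorem~1.2]{HH}}]
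\label{thm:trunc}
If $R$ is indefinite, there is a constant $C > 0$, depending only on $R$,
such that for every $p > p_d$ and every sequence $a$ supported on $[-N,N]^d$,
\begin{align}
\label{eq:trunc}
	\int_{ |F_a| \geq C N^{d/4} \| a \|_2 } |F_a|^p \dm
	\lesssim_p N^{\frac{dp}{2} - (d+2)} \| a \|_2^p.
\end{align}
\end{theorem}

The proof in~\cite{HH} follows Bourgain's scheme.
It needs a smooth dyadic decomposition of the major arcs,
major and minor arc bounds for Weyl sums in $d$ variables,
estimates for Ramanujan sums and for high moments of a truncated divisor function,
and two rounds of interpolation.
We use none of these, and obtain Theorem~\ref{thm:trunc}
by integrating the following bound, which holds in every signature.

\begin{theorem}
\label{thm:weak}
Let $C = \sqrt{2}\, ( 4 |\det M| )^{d/4}$.
If $a$ is supported on $[-N,N]^d$ and $\| a \|_2 = 1$, then
\begin{align}
\label{eq:weak}
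	\big| \{ |F_a| \geq \lambda \} \big| \leq 16\, \lambda^{-p_d}
	\qquad \text{for all $\lambda \geq C N^{d/4}$}.
\end{align}
\end{theorem}

This is the endpoint case of the level set estimate~\cite[Proposition~5.1]{HH},
which carries an additional factor $(N^{d/2}/\lambda)^\eps$.
To our knowledge it is new for indefinite forms.
In Appendix~\ref{sec:level} we show that, at the cost of larger implicit constants,
any $C > 2^{d/4}$ is admissible in both theorems,
and that the number $2^{d/4}$ cannot be lowered in general.

To prove Theorem~\ref{thm:weak}, we pick one prime $q \asymp \lambda^{4/d}$
and count the large values of $F_a$ separately on each coset
of the subgroup $(q^{-1}\Z/\Z)^{d+1}$ of the torus.
When $q > 2N$, the support of $a$ fits inside a complete system of residues modulo $q$,
so the Tomas--Stein argument on a coset involves only complete Gauss sums.
Since $q$ is prime, all of these but the trivial one have square-root cancellation,
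and there are no major arcs left to analyze.
The requirement $q > 2N$ accounts for the truncation at height $N^{d/4}$.

Each ingredient has a precedent.
The count on one coset is the finite field Tomas--Stein argument
of Mockenhaupt and Tao~\cite[Section~6]{MT}.
Denominators of size $\lambda^{4/d}$ were used by Hu and Li~\cite{HL},
who worked with all of them at once and
proved~\eqref{eq:weak} for the paraboloid with a loss of $N^\eps$.
Killip and Vi\c{s}an~\cite{KV} removed such losses for definite diagonal forms,
in the supercritical range, by an argument that retains major arcs and divisor moments.
Lewko~\cite{Lewko} observed that finite field restriction estimates
can be transferred to the integer paraboloid.

The closest work is that of Wei~\cite{Wei}.
For $R(\bfx) = |\bfx|^2$, the device of arguing on cosets modulo a prime
and then averaging appears in~\cite[Lemma~2.2 and Proposition~3.4]{Wei},
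and our Proposition~\ref{thm:prime} is a variant of that computation.
Wei applies it to a projection of an auxiliary bounded function,
constructed by the Hahn--Banach theorem from a lossless subcritical Strichartz estimate,
and controls the resulting errors by averaging over primes.
This gives a weak-type bound for the paraboloid
above a much lower, logarithmic, threshold~\cite[Theorem~1.3]{Wei}.
What we add is the observation that for $q > 2N$
the computation applies to $F_a$ itself, whatever the signature of $R$,
and that these primes cover the whole range of Theorem~\ref{thm:trunc}.
No earlier restriction estimate is then needed, no error terms arise,
and one prime suffices for each level.

The integrality of $M$ is essential to the argument,
which says nothing about irrational forms.

\section{Notation}
\label{sec:notat}

We write $\T = \R/\Z$, $\Z_q = \Z/q\Z$, $e(x) = e^{2\pi i x}$ and $e_q(x) = e(x/q)$.
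The Haar probability measure on $\T^{d+1}$ is $m$, and $|E|$ stands for $m(E)$,
while $\# X$ is the cardinality of a finite set $X$.
Implicit constants may depend on $R$ and on any subscripts.
We put $\bfP(\bfn) = (R(\bfn),\bfn)$, so that
$F_a(\bfx) = \sum_{\bfn} a(\bfn) e( \bfx \cdot \bfP(\bfn) )$ for $\bfx \in \T^{d+1}$.

Since~\eqref{eq:trunc} is homogeneous in $a$, we assume from now on that $\| a \|_2 = 1$,
and for $\lambda > 0$ we set
\begin{align*}
	E_\lambda = \{\, \bfx \in \T^{d+1} \,:\, |F_a(\bfx)| \geq \lambda \,\}.
\end{align*}

\section{Restriction estimates}
\label{sec:restr}

Every large enough prime yields a bound on the level sets, as follows.

\begin{proposition}
\label{thm:prime}
Let $q > 2N$ be a prime not dividing $2 \det M$. For $\lambda > q^{d/4}$, we have
\begin{align*}
	|E_\lambda| \leq \frac{1}{ q \, ( \lambda^2 - q^{d/2} ) }.
\end{align*}
\end{proposition}

\begin{proof}
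The box $B = (-\frac{q}{2},\frac{q}{2})^d \cap \Z^d$ contains the support of $a$
and is a complete system of residues modulo $q$. Define
\begin{align*}
	H = (q^{-1}\Z/\Z)^{d+1} \subset \T^{d+1},
	\qquad
	K(\bfx) = \sum_{\bfn \in B} e( \bfx \cdot \bfP(\bfn) ).
\end{align*}
The values of $K$ on $H$ are complete Gauss sums, so by Lemma~\ref{thm:gauss},
\begin{align}
\label{eq:kernel}
	K(0) = q^d,
	\qquad
	|K(\bfh)| \leq q^{d/2} \quad \text{for $\bfh \in H \smallsetminus \{0\}$}.
\end{align}

Fix $\bfz \in \T^{d+1}$, let $X = E_\lambda \cap (\bfz + H)$,
and put $f(\bfx) = \overline{F_a(\bfx)} / |F_a(\bfx)|$ for $\bfx \in X$. Then
\begin{align*}
	\lambda \, \# X
	\leq \sum_{\bfx \in X} f(\bfx) F_a(\bfx)
	= \sum_{\bfn \in B} a(\bfn) \sum_{\bfx \in X} f(\bfx) e( \bfx \cdot \bfP(\bfn) ).
\end{align*}
Differences of points of $X$ lie in $H$.
Hence, by Cauchy--Schwarz and~\eqref{eq:kernel},
\begin{align*}
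	\lambda^2 (\# X)^2
	&\leq \sum_{\bfn \in B} \Big| \sum_{\bfx \in X} f(\bfx) e( \bfx \cdot \bfP(\bfn) ) \Big|^2
	\\
	&= \sum_{\bfx,\bfy \in X} f(\bfx) \overline{f(\bfy)} K(\bfx - \bfy)
	\leq q^d \, \# X + q^{d/2} (\# X)^2.
\end{align*}
Thus $\# X \leq q^d / (\lambda^2 - q^{d/2})$ for every $\bfz$.
Integrating in $\bfz$ and using the translation invariance of $m$, we conclude that
\[
	q^{d+1} |E_\lambda|
	= \int_{\T^{d+1}} \sum_{\bfh \in H} 1_{E_\lambda}(\bfz + \bfh) \dm(\bfz)
	\leq \frac{q^d}{\lambda^2 - q^{d/2}}.
	\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:trunc} and~\ref{thm:weak}}
\label{sec:proof}

It remains to choose the prime and to integrate over the levels.
The only result we quote is Bertrand's postulate~\cite[Theorem~418]{HW}:
for each integer $n \geq 1$ there is a prime in $(n,2n]$.
Taking $n = \lfloor Q/2 \rfloor$ gives a prime in $(Q/2,Q]$ for each real $Q \geq 2$.

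\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Define $Q$ by $\lambda^2 = 2 Q^{d/2}$.
The hypothesis $\lambda \geq C N^{d/4}$ says that $Q \geq 4 |\det M| N$.
Let $q$ be a prime in $(Q/2,Q]$.
Then $q$ exceeds both $2N$ and $2|\det M|$, and $q^{d/2} \leq \lambda^2/2$.
Proposition~\ref{thm:prime} gives
\[
	|E_\lambda|
	\leq \frac{4}{Q \lambda^2}
	= 2^{2 + \frac{2}{d}} \lambda^{-2 - \frac{4}{d}}
	\leq 16\, \lambda^{-p_d}.
	\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trunc}]
Let $\lambda_0 = C N^{d/4}$, with $C$ as in Theorem~\ref{thm:weak}.
That theorem gives $|E_{\max(\lambda,\lambda_0)}| \leq 16 \lambda^{-p_d}$ for all $\lambda > 0$,
and Cauchy--Schwarz gives $|F_a| \leq (3N)^{d/2}$. For $p > p_d$, it follows that
\[
	\int_{E_{\lambda_0}} |F_a|^p \dm
	= p \int_0^{(3N)^{d/2}} \lambda^{p-1} |E_{\max(\lambda,\lambda_0)}| \dlambda
	\leq \frac{16 p}{p - p_d} \, (3N)^{\frac{dp}{2} - (d+2)}.
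	\qedhere
\]
\end{proof}

\appendix

\section{A bound on quadratic Gauss sums}
\label{sec:gauss}

Here is the classical estimate used in~\eqref{eq:kernel}, with its usual proof.

\begin{lemma}
\label{thm:gauss}
Let $q$ be a prime not dividing $2 \det M$,
and let $(b,\bfc) \in \Z_q \times \Z_q^d$ be nonzero. Then
\begin{align*}
	\Big| \sum_{\bfn \in \Z_q^d} e_q( b R(\bfn) + \bfc \cdot \bfn ) \Big| \leq q^{d/2}.
\end{align*}
\end{lemma}

\begin{proof}
If $b = 0$, then $\bfc \neq 0$ and the sum vanishes. Suppose that $b \neq 0$.
Since $R(\bfn + \bfu) - R(\bfn) = R(\bfu) + 2 M\bfu \cdot \bfn$,
the squared modulus of the sum equals
\begin{align*}
	\sum_{\bfu \in \Z_q^d} e_q( b R(\bfu) + \bfc \cdot \bfu )
	\sum_{\bfn \in \Z_q^d} e_q( 2 b M \bfu \cdot \bfn ).
\end{align*}
The matrix $2bM$ is invertible modulo $q$, so the inner sum vanishes unless $\bfu = 0$,
and the whole expression equals $q^d$.
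\end{proof}

\section{The truncation level}
\label{sec:level}

This appendix is not needed for the theorems above.
We show that a more careful choice of prime gives the best general value of $C$.
The example in part~(ii) is the isotropic subspace example of~\cite{BD2},
also discussed in~\cite{HH}.

\begin{proposition}
\label{thm:level}
\leavevmode
\begin{enumerate}
\item[(i)]
If $C > 2^{d/4}$, then $|E_\lambda| \lesssim_C \lambda^{-p_d}$ for $\lambda \geq C N^{d/4}$,
and~\eqref{eq:trunc} holds for all $p > p_d$ with an implicit constant that also depends on $C$.
\item[(ii)]
If $0 < C < 2^{d/4}$, $d = 2s$ and $R(\bfx) = \sum_{i=1}^s ( x_i^2 - x_{s+i}^2 )$,
then~\eqref{eq:trunc} fails for $p_d < p < \frac{2(d+4)}{d}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Define $\delta > 0$ by $C^2 = 2^{d/2} (1+\delta)^{1 + d/2}$,
and $Q$ by $\lambda^2 = (1+\delta) Q^{d/2}$, so that $Q \geq 2(1+\delta) N$.
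The prime number theorem $\pi(x) \sim x/\log x$~\cite[Theorem~6]{HW} shows that,
once $\lambda$ is large in terms of $C$ and $R$,
there is a prime $q > 2|\det M|$ in $( \frac{Q}{1+\delta} , Q ]$.
As $q > 2N$, Proposition~\ref{thm:prime} gives
\begin{align*}
	|E_\lambda| \leq \frac{1+\delta}{\delta \, Q^{1 + d/2}} \lesssim_C \lambda^{-p_d}.
\end{align*}
For the remaining, bounded, values of $\lambda$ it is enough that $|E_\lambda| \leq 1$.
The integration in Section~\ref{sec:proof} then yields~\eqref{eq:trunc}.

(ii) Let $N$ be an integer, and let $a$ equal $(2N+1)^{-s/2}$ at the points
$(\bfu,\bfu)$ with $\bfu \in [-N,N]^s \cap \Z^s$, and zero elsewhere.
Then $\| a \|_2 = 1$ and
\begin{align*}
	F_a(\alpha,\bftheta)
	= (2N+1)^{-s/2} \prod_{i=1}^s \sum_{|n| \leq N} \cos\big( 2\pi n (\theta_i + \theta_{s+i}) \big).
\end{align*}
Choose $\delta \in (0,\frac{1}{4})$ with $2^{d/4} \cos^s(2\pi\delta) \geq C$.
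When each $\theta_i + \theta_{s+i}$ is within $\delta/N$ of an integer,
we have $|F_a| \geq (2N+1)^{s/2} \cos^s(2\pi\delta) \geq C N^{d/4}$.
This happens on a set of measure $(2\delta/N)^s$,
so the left-hand side of~\eqref{eq:trunc} is $\gtrsim_{C,p} N^{\frac{dp}{4} - \frac{d}{2}}$.
For $p < \frac{2(d+4)}{d}$ this exponent exceeds $\frac{dp}{2} - (d+2)$,
and~\eqref{eq:trunc} fails as $N \rightarrow \infty$.
\end{proof}

\end{document}
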